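# Sharp exponents for Euclidean snowflakes and Lorentzian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest exponent $c$ such that $(X,d^c)$ embeds isometrically in Euclidean space for every $n$-point metric space $(X,d)$. This proves a 1990 conjecture of Deza and Maehara. We also determine the largest $q$ such that the entrywise $q$-th power of every $n\times n$ matrix satisfying Ptolemy's inequalities has exactly one positive eigenvalue. This proves a conjecture of Baker, Huh, Kummer and Lorscheid on Lorentzian polynomials and triangular hyperfields. Above this threshold we find the exact maximum of the normalized second eigenvalue.

## 1. Introduction

Hirai and Yabe [HY] proved that a symmetric matrix $(t^{w_{ij}})$ over the Puiseux series has at most one positive eigenvalue if and only if $w$ satisfies the four-point condition of tree metrics:
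$$w_{ij}+w_{kl}\le\max\{w_{ik}+w_{jl},\,w_{il}+w_{jk}\}.$$
This is the quadratic case of the correspondence between M-convex functions and Lorentzian polynomials [BH]. That correspondence in turn underlies the topological description of spaces of Lorentzian polynomials in [BHKL1].

The four-point condition is the tropical limit of Ptolemy's inequality, just as the ultrametric inequality is the tropical limit of the triangle inequality. How far from the tropical limit do these local inequalities still force the global signature? For each of the two inequalities an exact answer has been conjectured. We prove both conjectures.

### 1.1. The triangle inequality

For $n\ge4$ put
$$
p_n=\begin{cases}\log_2\dfrac{n}{n-2},& n\text{ even},\\[2mm] \log_2\dfrac{n^2-1}{n^2-2n-1},& n\text{ odd}.\end{cases}
$$

Blumenthal [Bl] showed that $d^{1/2}$ is Euclidean for every four-point metric $d$. Deza and Maehara [DM] showed that $d^c$ is Euclidean for every $n$-point metric if $c\le0.72/n$. They proved that the optimal exponent is $p_n/2$ for $n=6$, and also for all $n$ within the class of metrics with distances in $\{1,2\}$. They conjectured that $p_n/2$ is optimal in general [DM, §5]; see also [F+]. To my knowledge the conjecture was open for every $n\ge7$.

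**Theorem A.** *Let $n\ge4$ and $p>0$. The space $(X,d^{p/2})$ embeds isometrically in Euclidean space for every $n$-point metric space $(X,d)$ if and only if $p\le p_n$.*

*If $n\ge5$ and $p\le p_n$, the image is affinely independent, unless $p=p_n$ and $d$ is a multiple of the path metric of the complete bipartite graph $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.*

### 1.2. Ptolemy's inequality

A *Ptolemy matrix* is a symmetric matrix $\rho$ with zero diagonal and positive off-diagonal entries such that
$$\rho_{ij}\rho_{kl}\le\rho_{ik}\rho_{jl}+\rho_{il}\rho_{jk}\qquad(i,j,k,l\text{ distinct}).$$
This property is preserved by *rescaling*, $\rho_{ij}\mapsto c_ic_j\rho_{ij}$ with all $c_i>0$.

The *two-block matrix* of a partition $[n]=A\sqcup B$ has $\rho_{ij}=2$ for distinct $i,j\in A$, and all other off-diagonal entries equal to $1$. It is a Ptolemy matrix, because the three products of any quadruple are either equal or are $2,1,1$. We call it *balanced* if $|A|$ and $|B|$ differ by at most one.

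In the language of Baker, Huh, Kummer and Lorscheid [BHKL2], the matrices $(\rho_{ij}^q)$ are the representations of the uniform matroid $U_{2,n}$ over the triangular hyperfield $\mathbb T_q$. They define $q(n)$ as the supremum of the $q$ for which all these matrices are Lorentzian, that is, have exactly one positive eigenvalue. For $n\ge4$ put
$$
q_n=\begin{cases}2\log_2\dfrac{n}{n-2},& n\text{ even},\\[2mm] \log_2\dfrac{n+1}{n-3},& n\text{ odd}.\end{cases}
$$
They proved $\log_2\frac{n-1}{n-2}\le q(n)\le q_n$, conjectured that $q(n)=q_n$ [BHKL2, Conjecture 6.4], and proved this for $n=4,5$. Ercan [E] gave a computer-assisted proof for $n=6,7$. To my knowledge all cases $n\ge8$ were open.

**Theorem B.** *Let $n\ge4$ and $q>0$. Let $\rho$ be an $n\times n$ Ptolemy matrix, let $H=(\rho_{ij}^q)$, and let $\Delta$ be the diagonal matrix of row sums of $H$.*

1. *If $q\le q_n$, then $H$ has exactly one positive eigenvalue.*
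2. *If $q\ge q_n$, the second largest eigenvalue of the stochastic matrix $\Delta^{-1}H$ satisfies*
$$\lambda_2\le\frac{2^{(q-q_n)/2}-1}{2^{(q-q_n)/2}+1}.$$
*Equality holds for a rescaling of a balanced two-block matrix.*
3. *If $q<q_n$, then $H$ is nonsingular. If $q=q_n$ and $n\ge8$, then $H$ is singular exactly when $\rho$ is a rescaling of a balanced two-block matrix.*

*In particular, $q(n)=q_n$ for all $n\ge4$.*

Part 2 also gives bounds independent of $n$. For instance, every Ptolemy matrix has $\lambda_2<3-2\sqrt2$ at $q=1$, and this constant is optimal. By the correspondence in [BHKL2, Proposition 7.5], Theorem B also shows that $q_{m+1}/2$ is the optimal Euclidean exponent for $m$-point Ptolemaic metric spaces. Section 5 gives consequences for matroids of any rank.

We deduce Theorem B from a sharp reverse Cauchy–Schwarz inequality.

**Theorem C.** *Let $A,B$ be sets of sizes $a,b\ge2$. Let $P$ and $Q$ be symmetric nonnegative matrices with zero diagonal, indexed by $A$ and $B$ respectively. Let $R$ be a nonnegative $A\times B$ matrix with*
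$$P_{xx'}Q_{yy'}\le R_{xy}R_{x'y'}+R_{xy'}R_{x'y}\qquad(x,x'\in A,\ y,y'\in B).$$
*Then for all $q>0$ and all nonnegative weights $\mu,\nu$,*
$$
\Big(\sum_{x,x'}\mu_x\mu_{x'}P_{xx'}^q\Big)\Big(\sum_{y,y'}\nu_y\nu_{y'}Q_{yy'}^q\Big)\le C\Big(\sum_{x,y}\mu_x\nu_yR_{xy}^q\Big)^2,
$$
*where $C=\max\{1,\ 2^q(1-\frac1a)(1-\frac1b)\}$. This constant is optimal for all $a,b,q$.*

Both conjectures are proved by transporting the positive part of a test vector onto its negative part. For the triangle inequality we use the greedy transport plan. For Ptolemy's inequality we use the plan obtained by scaling the rows and columns of $(1/R_{xy})$. The two proofs are independent, and neither uses the previously known cases or a computer.

## 2. Proof of Theorem A

Write $D=d^p$ and $\mathcal E(w)=-\sum_{i,j\in X}w_iw_jD(i,j)$. By Schoenberg's theorem [Sch], $d^{p/2}$ is Euclidean if and only if $\mathcal E(w)\ge0$ whenever $\sum_i w_i=0$. For such $w$ and an isometric embedding $\phi$, we have $\mathcal E(w)=2\|\sum_i w_i\phi(i)\|^2$. So the affine dependences of the image are the $w$ with $\mathcal E(w)=0$.

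For $0<p\le1$ and $s>0$, the function $t\mapsto(s+t)^p-t^p$ is nonincreasing, and it is strictly decreasing if $p<1$. Hence
$$(s+t)^p\le t^p+(2^p-1)s^p\qquad(0<s\le t),\tag{1}$$
and for $p<1$ equality forces $s=t$. To my knowledge the use of (1) at a closest pair goes back to [DM]. We apply it along a whole transport plan and keep exact account of the pairs that share an endpoint.

**The greedy plan.** Let $0<p\le1$, and let $w\ne0$ have sum zero. Write $w=\mu-\nu$, where $\mu,\nu\ge0$ have disjoint supports $A,B$ of sizes $a,b$.

At step $k$, choose a closest pair $(x_k,y_k)\in A\times B$ among the points that still have positive mass. Let $f_k>0$ be the smaller of their two masses, and subtract it from both. Each step exhausts a point, so the process ends with
$$w=\sum_kf_k(\delta_{x_k}-\delta_{y_k}).$$
Put $s_k=d(x_k,y_k)$. If $k\le l$, then $x_l$ and $y_l$ were available at step $k$, so
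$$s_k\le s_l,\qquad s_k\le d(x_l,y_k),\qquad s_k\le d(x_k,y_l).$$

We claim that for $k\le l$,
$$
\begin{aligned}
D(x_l,y_k)-D(x_k,x_l)&\ge s_k^p\big(2^p\mathbf 1_{x_k=x_l}-(2^p-1)\big),\\
D(x_k,y_l)-D(y_k,y_l)&\ge s_k^p\big(2^p\mathbf 1_{y_k=y_l}-(2^p-1)\big).
\end{aligned}\tag{2}
$$
If $x_k=x_l$, both sides of the first line equal $s_k^p$. Otherwise the first line follows from $d(x_k,x_l)\le s_k+d(x_l,y_k)$ and (1). The second line is symmetric.

**Summing over scales.** Expanding $\mathcal E(w)$ and using (2) gives
$$
\begin{aligned}
\mathcal E(w)&=\sum_{k,l}f_kf_l\big(D(x_l,y_k)+D(x_k,y_l)-D(x_k,x_l)-D(y_k,y_l)\big)\\
&\ge\sum_{k,l}f_kf_l\min(s_k^p,s_l^p)\big(2^p\mathbf 1_{x_k=x_l}+2^p\mathbf 1_{y_k=y_l}-2(2^p-1)\big).
\end{aligned}
$$
For $t\ge0$ define
$$\mu^t=\sum_{k:\,s_k^p>t}f_k\delta_{x_k},\qquad\nu^t=\sum_{k:\,s_k^p>t}f_k\delta_{y_k},\qquad F_t=\sum_{k:\,s_k^p>t}f_k.$$
Since $\min(u,v)=\int_0^\infty\mathbf 1_{u>t}\mathbf 1_{v>t}\,dt$, the last bound reads
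$$\mathcal E(w)\ge\int_0^\infty\Big(2^p\big(\|\mu^t\|_2^2+\|\nu^t\|_2^2\big)-2(2^p-1)F_t^2\Big)dt.\tag{3}$$
Both $\mu^t$ and $\nu^t$ have total mass $F_t$. By Cauchy–Schwarz, $\|\mu^t\|_2^2\ge F_t^2/a$ and $\|\nu^t\|_2^2\ge F_t^2/b$. Therefore
$$\mathcal E(w)\ge\Big(2-2^p\big(2-\tfrac1a-\tfrac1b\big)\Big)\int_0^\infty F_t^2\,dt.\tag{4}$$

Subject to $a+b\le n$, the sum $1/a+1/b$ is smallest exactly when $\{a,b\}=\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. For these sizes the coefficient in (4) vanishes at $p=p_n$, and $p_n\le1$. This proves embeddability for $p\le p_n$.

**Sharpness.** In $K_{a,b}$, let $\mu,\nu$ be the uniform probability vectors on the two sides. Then $\mathcal E(\mu-\nu)=2-2^p(2-1/a-1/b)$. For balanced sides this is negative whenever $p>p_n$.

**Equality.** Let $n\ge5$ and $p\le p_n$, so that $p<1$. Suppose $\mathcal E(w)=0$. By (4), $p=p_n$ and $X=A\sqcup B$ is a balanced partition. Moreover, $\mu^t$ and $\nu^t$ are constant on $A$ and $B$ respectively, and equality holds throughout (2). By the equality case of (1), for $k<l$,
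$$
\begin{aligned}
x_k\ne x_l&\ \Longrightarrow\ d(x_l,y_k)=s_k\ \text{ and }\ d(x_k,x_l)=2s_k,\\
y_k\ne y_l&\ \Longrightarrow\ d(x_k,y_l)=s_k\ \text{ and }\ d(y_k,y_l)=2s_k.
\end{aligned}\tag{5}
$$

Let $s=\max_k s_k$. Taking $t$ just below $s^p$ shows that the chosen pairs of length $s$ cover $X$. By (5), distinct points on the same side are therefore at distance $2s$.

For any $k$, choose $l$ with $s_l=s$ and $x_l\ne x_k$. Then $2s=d(x_k,x_l)=2\min(s_k,s_l)$, so $s_k=s$.

Finally, every pair in $A\times B$ has the form $(x_k,y_l)$. Either it is a chosen pair, or $x_k\ne x_l$ and $y_k\ne y_l$, in which case (5) applies. In both cases its length is $s$. So $d$ is $s$ times the metric of $K_{a,b}$. ∎

## 3. Proof of Theorem C

For integers $a,b\ge2$ put
$$q(a,b)=\log_2\frac{ab}{(a-1)(b-1)}.$$
This is strictly decreasing in each variable, and $2^{-q(a,b)}=1-\frac{a+b-1}{ab}$. Hence
$$q(a,b)\ge q_n\quad\text{whenever }a+b\le n,\tag{6}$$
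with equality exactly when $\{a,b\}=\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.

For $s,t>0$ write $s\oplus_qt=(s^{1/q}+t^{1/q})^q$. This is strictly increasing in $q$. For a symmetric matrix $H$ write $H(u,v)=u^{\mathsf T}Hv$.

### 3.1. Two lemmas

The first lemma is known; see for example [E, Lemma 2.1]. We include a short proof.

**Lemma 1.** *For $1\le r\le2$ and $\sigma,\tau>0$,*
$$(\sigma+\tau)^r-\sigma^r-\tau^r\le(2^r-2)(\sigma\tau)^{r/2}.$$

*Proof.* For $r=1,2$ this is an identity. For $1<r<2$, a change of variables gives $s^r=c_r\int_0^\infty(e^{-st}-1+st)\,t^{-r-1}dt$ with $c_r>0$. So the left side equals
$$k(\sigma,\tau)=c_r\int_0^\infty(1-e^{-\sigma t})(1-e^{-\tau t})\,t^{-r-1}dt.$$
By Cauchy–Schwarz, $k(\sigma,\tau)^2\le k(\sigma,\sigma)k(\tau,\tau)=(2^r-2)^2(\sigma\tau)^r$. ∎

Call a matrix $H$ indexed by $A\sqcup B$ *centred* if $H_{xy}>0$ on $A\times B$ and there are Euclidean unit vectors $u_i$ and strictly positive probability vectors $\mu$ on $A$ and $\nu$ on $B$ such that
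$$H_{ij}=1-\langle u_i,u_j\rangle,\qquad\sum_{x\in A}\mu_xu_x=0=\sum_{y\in B}\nu_yu_y.$$
Then $H\mu=H\nu=\mathbf 1$, and $|A|,|B|\ge2$. The next lemma shows that extremal cases of Theorem C give centred matrices.

**Lemma 2.** *Let $H$ be a symmetric nonnegative matrix on $A\sqcup B$ with zero diagonal, positive on $A\times B$. Suppose that*
$$H(\mu,\mu)H(\nu,\nu)\le H(\mu,\nu)^2\qquad\text{for all }\mu\in\mathbb R_{\ge0}^A,\ \nu\in\mathbb R_{\ge0}^B,$$
*with equality for some strictly positive $\mu,\nu$. Then a rescaling of $H$ is centred.*

*Proof.* Scale the equality pair so that $H(\mu,\mu)=H(\nu,\nu)=H(\mu,\nu)=1$. For $u\in\mathbb R^A$ and $v\in\mathbb R^B$, the function
$$h(t)=H(\mu+tu,\nu-tv)^2-H(\mu+tu,\mu+tu)\,H(\nu-tv,\nu-tv)$$
vanishes at $0$ and is nonnegative nearby. Thus $0=h'(0)=2H(u+v,\nu-\mu)$, so $H\mu=H\nu$. Call this vector $\ell$. It is strictly positive because $H$ is positive on $A\times B$.

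Replace $H_{ij}$, $\mu_x$, $\nu_y$ by $H_{ij}/(\ell_i\ell_j)$, $\ell_x\mu_x$, $\ell_y\nu_y$. The hypotheses persist. Now $H\mu=H\nu=\mathbf 1$, and $\mu,\nu$ are probability vectors.

If $u$ and $v$ each have sum zero, then $h(t)=-t^2H(u+v,u+v)+O(t^4)$. So the form $G=\mathbf 1\mathbf 1^{\mathsf T}-H$ is nonnegative on the space of such vectors $u+v$. Also $G\mu=G\nu=0$, and $\mu,\nu$ span a complement of that space. Hence $G$ is positive semidefinite. It has unit diagonal, so it is the Gram matrix of unit vectors $u_i$. The relations $G\mu=G\nu=0$ give the two centring conditions. ∎

### 3.2. The main proposition

**Proposition 3.** *Let $H$ be centred, with $|A|=a$ and $|B|=b$, and let $q=q(a,b)$. Suppose that for all $x\ne x'$ in $A$ and $y\ne y'$ in $B$,*
$$H_{xx'}H_{yy'}\le(H_{xy}H_{x'y'})\oplus_q(H_{xy'}H_{x'y}).\tag{7}$$
*Then at least one of these inequalities is an equality. If $q<1$, all of them are equalities and the $A\times B$ block of $H$ has rank one.*

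*Proof.* We have $q\le1$ exactly when $(a-2)(b-2)\ge2$. This is the main case. The remaining cases are $\min(a,b)=2$ and $a=b=3$.

**Case 1: $q\le1$.** Put $R_{xy}=H_{xy}^{1/q}$. Sinkhorn's theorem [Si] says that a positive matrix can be scaled to have any prescribed positive row and column sums with the same total. So there are $\alpha_x,\beta_y>0$ such that
$$\pi_{xy}=\frac{\alpha_x\beta_y}{R_{xy}}$$
has row sums $\mu_x$ and column sums $\nu_y$. Consider
$$S=\sum_{x,x'\in A}\ \sum_{y,y'\in B}\pi_{xy}\pi_{x'y'}\big(H_{xx'}H_{yy'}-H_{xy'}H_{x'y}\big).$$

*A lower bound for $S$.* Substitute $H_{ij}=1-\langle u_i,u_j\rangle$. The constant terms cancel. Each term with a single inner product sums to zero by the centring conditions. With $Z=\sum_{x,y}\pi_{xy}u_xu_y^{\mathsf T}$, what remains is
$$S=\operatorname{tr}(ZZ^{\mathsf T})-\operatorname{tr}(Z^2)=\tfrac12\|Z-Z^{\mathsf T}\|_F^2\ge0.\tag{8}$$

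*An upper bound for $S$.* Put $g_{xy}=\pi_{xy}H_{xy}=\alpha_x\beta_yR_{xy}^{q-1}$. If $x=x'$ or $y=y'$, the summand of $S$ equals $-g_{xy}g_{x'y'}$. These summands add up to $-(N_0+N_1+N_2)$, where
$$N_0=\sum_{x,y}g_{xy}^2,\qquad N_1=\sum_x\sum_{y\ne y'}g_{xy}g_{xy'},\qquad N_2=\sum_y\sum_{x\ne x'}g_{xy}g_{x'y}.$$

Now let $x\ne x'$ and $y\ne y'$. Put $\sigma=R_{xy}R_{x'y'}$, $\tau=R_{xy'}R_{x'y}$ and $c=\alpha_x\alpha_{x'}\beta_y\beta_{y'}$. By (7), the summand is at most $c\big((\sigma+\tau)^q-\tau^q\big)/\sigma$. Exchanging $y$ and $y'$ exchanges $\sigma$ and $\tau$ and fixes $c$. The average of the two resulting bounds is
$$
c\,\frac{(\sigma+\tau)^{q+1}-\sigma^{q+1}-\tau^{q+1}}{2\sigma\tau}
\le(2^q-1)\,c\,(\sigma\tau)^{(q-1)/2}
=(2^q-1)\sqrt{g_{xy}g_{xy'}g_{x'y}g_{x'y'}},
$$
by Lemma 1 with $r=q+1$. Consequently
$$S\le(2^q-1)T-(N_0+N_1+N_2),\qquad T=\sum_{x\ne x'}\sum_{y\ne y'}\sqrt{g_{xy}g_{xy'}g_{x'y}g_{x'y'}}.\tag{9}$$

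*Comparison.* By the arithmetic–geometric mean inequality, the square root in $T$ is at most each of
$$\frac{g_{xy}^2+g_{xy'}^2+g_{x'y}^2+g_{x'y'}^2}4,\qquad\frac{g_{xy}g_{xy'}+g_{x'y}g_{x'y'}}2,\qquad\frac{g_{xy}g_{x'y}+g_{xy'}g_{x'y'}}2.$$
Summing gives $T\le(a-1)(b-1)N_0$, $T\le(a-1)N_1$ and $T\le(b-1)N_2$. Thus
$$N_0+N_1+N_2\ge\Big(\frac1{(a-1)(b-1)}+\frac1{a-1}+\frac1{b-1}\Big)T=(2^q-1)T.\tag{10}$$

By (8), (9) and (10), every inequality used is an equality. Since all $\pi_{xy}$ are positive, equality holds in every instance of (7). The equality $T=(a-1)(b-1)N_0$ forces $g$ to be constant. If $q<1$, the formula $g_{xy}=\alpha_x\beta_yH_{xy}^{1-1/q}$ then shows that $(H_{xy})$ has rank one.

**Case 2: $\min(a,b)=2$.** By symmetry let $A=\{x,x'\}$. Then $1<q\le2$ and $2^q-2=2/(b-1)$. Centring forces $u_{x'}=-u_x$, so $H_{xx'}=2$. Put $s_y=H_{xy}$ and $t_y=H_{x'y}$, so that $\sum_y\nu_ys_y=\sum_y\nu_yt_y=1$.

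Suppose that all the inequalities (7) are strict. By Lemma 1,
$$2H_{yy'}<s_yt_{y'}+s_{y'}t_y+\frac2{b-1}\sqrt{s_yt_ys_{y'}t_{y'}}\qquad(y\ne y').$$
Multiply by $\nu_y\nu_{y'}$ and sum over $y\neq y'$. Using $H(\nu,\nu)=1$ and writing $g_y=\nu_y\sqrt{s_yt_y}$, we get
$$2<2-2\sum_yg_y^2+\frac2{b-1}\sum_{y\ne y'}g_yg_{y'}\le2,$$
a contradiction.

**Case 3: $a=b=3$.** Here $2^q=9/4$. As in Ercan's proof for $n=6$ [E], we project away from one side and use the correlation threshold $-1/2$ for three vectors. An angle sum takes the place of his computer certificate.

Suppose that all the inequalities (7) are strict. By Lemma 1,
$$H_{xx'}H_{yy'}<H_{xy}H_{x'y'}+H_{xy'}H_{x'y}+\tfrac14\sqrt{H_{xy}H_{xy'}H_{x'y}H_{x'y'}}.\tag{11}$$
The three vectors $u_y$ are distinct. Otherwise merging two of them would give a centred matrix contradicting Case 2, since $q(3,2)>q$.

Put $v_i=(1,u_i)$ and use the Minkowski form $[(t,u),(t',u')]=tt'-\langle u,u'\rangle$. Then $[v_i,v_j]=H_{ij}$ and $\sum\mu_xv_x=\sum\nu_yv_y$.

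Choose positive multiples $w_1,w_2,w_3$ of the three vectors $v_y$ so that $[w_i,w_j]=1$ for $i\ne j$. Their Gram matrix has signature $(1,2)$. So they are independent, and $-[\cdot,\cdot]$ is a Euclidean inner product on their orthogonal complement $W$. Write
$$v_x=\sum_{i=1}^3c_{xi}w_i+\sqrt2\,z_x,\qquad z_x\in W.$$
The relations $[v_x,v_x]=0$ and $\sum\mu_xv_x=\sum\nu_yv_y$ give
$$c_{x1}c_{x2}+c_{x1}c_{x3}+c_{x2}c_{x3}=\|z_x\|^2,\qquad\sum_x\mu_xz_x=0,\qquad\sum_x\mu_xc_{xi}>0.\tag{12}$$

Let $\xi_{xi}=(c_{xi},z_x)$, a vector in the Euclidean space $\mathbb R\oplus W$. For $\{i,j,k\}=\{1,2,3\}$ we have $[v_x,w_j]=c_{xi}+c_{xk}$. Expanding gives
$$
\begin{aligned}
[v_x,w_j][v_x,w_k]&=\|\xi_{xi}\|^2,\\
[v_x,w_j][v_{x'},w_k]+[v_x,w_k][v_{x'},w_j]-[v_x,v_{x'}]&=2\langle\xi_{xi},\xi_{x'i}\rangle.
\end{aligned}
$$
In particular $\xi_{xi}\ne0$. Let $\hat\xi_{xi}$ be the corresponding unit vector. Since (11) is invariant under rescaling, it says
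$$\langle\hat\xi_{xi},\hat\xi_{x'i}\rangle>-\tfrac18\qquad(x\ne x',\ i=1,2,3).\tag{13}$$

Let $\theta_{xi}\in[0,\pi]$ be the angle between $\xi_{xi}$ and $e=(1,0)$. Fix $i$. By (12), $e=\sum_xt_x\hat\xi_{xi}$ with all $t_x>0$. By (13),
$$1\ge\tfrac98\sum t_x^2-\tfrac18\Big(\sum t_x\Big)^2\ge\tfrac14\Big(\sum t_x\Big)^2.$$
Hence $\cos\theta_{xi}\ge-\frac18\sum t_x\ge-\frac14$, and so $\theta_{xi}<2\pi/3$.

If some $z_x$ were zero, this bound would make all three $c_{xi}$ positive, contradicting (12). So $z_x\ne0$, and $\theta_{xi}\in(0,2\pi/3)$ is the argument of the complex number $c_{xi}+\sqrt{-1}\,\|z_x\|$. The first identity in (12) says that the product of these three numbers is real. Therefore
$$\theta_{x1}+\theta_{x2}+\theta_{x3}=\pi\qquad(x\in A).$$

Since $\sum\mu_xz_x=0$, there are $x\ne x'$ with $\langle z_x,z_{x'}\rangle\le-\frac12\|z_x\|\|z_{x'}\|$; otherwise the squared norm of that sum would be positive. By the angle sums, there is an $i$ for which $\theta=\theta_{xi}$ and $\theta'=\theta_{x'i}$ satisfy $2\pi/3\le\theta+\theta'<4\pi/3$. Then
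$$\langle\hat\xi_{xi},\hat\xi_{x'i}\rangle\le\cos\theta\cos\theta'-\tfrac12\sin\theta\sin\theta'=\tfrac14\cos(\theta-\theta')+\tfrac34\cos(\theta+\theta')\le-\tfrac18.$$
This contradicts (13). ∎

### 3.3. Completing the proof

Let $q_0=q(a,b)$, so that $C=\max\{1,2^{q-q_0}\}$. The elementary inequality $(\sigma+\tau)^s\le\max\{1,2^{s-1}\}(\sigma^s+\tau^s)$, with $s=q/q_0$, gives
$$(\sigma+\tau)^q\le C\,(\sigma^q\oplus_{q_0}\tau^q).\tag{14}$$

We may assume that $R$ is positive, by adding $\varepsilon$ to every entry and letting $\varepsilon\to0$. The ratio
$$\frac{\big(\sum\mu_x\mu_{x'}P_{xx'}^q\big)\big(\sum\nu_y\nu_{y'}Q_{yy'}^q\big)}{\big(\sum\mu_x\nu_yR_{xy}^q\big)^2}$$
then attains a maximum $\Lambda$ over pairs of probability vectors. Suppose $\Lambda>C$.

Let $A',B'$ be the supports of a maximizing pair. Each has at least two elements, and $q'=q(|A'|,|B'|)\ge q_0$. Let $H$ be the symmetric matrix on $A'\sqcup B'$ with entries $P_{xx'}^q/\Lambda$, $Q_{yy'}^q$ and $R_{xy}^q$. By Lemma 2, a rescaling of $H$ is centred.

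With $\sigma=R_{xy}R_{x'y'}$ and $\tau=R_{xy'}R_{x'y}$, the hypothesis and (14) give
$$H_{xx'}H_{yy'}\le\frac{(\sigma+\tau)^q}{\Lambda}<\sigma^q\oplus_{q_0}\tau^q\le(H_{xy}H_{x'y'})\oplus_{q'}(H_{xy'}H_{x'y}).$$
These strict inequalities survive rescaling, contradicting Proposition 3. Hence $\Lambda\le C$.

For optimality, take uniform weights, $R\equiv1$, and off-diagonal entries $2$ in $P$ and $1$ in $Q$. The ratio is $2^q(1-1/a)(1-1/b)$. The ratio $1$ is attained by $P=Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $R=I_2$, padded with zeros. ∎

## 4. Proof of Theorem B

Let $\kappa=\max\{1,2^{(q-q_n)/2}\}$.

**The eigenvalue bound.** We show that $\lambda_2\le(\kappa-1)/(\kappa+1)$. We may assume $\lambda=\lambda_2>0$. Since $\Delta^{-1}H$ is stochastic, $\lambda\le1$.

Choose $f\ne0$ with $Hf=\lambda\Delta f$ and $\mathbf 1^{\mathsf T}\Delta f=0$. Write $f=\mu-\nu$, where $\mu,\nu\ge0$ have disjoint nonempty supports $A,B$. Put
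$$c=H(\mu,\nu)>0,\qquad E=\sum_{x\in A,\,y\in B}H_{xy}\mu_x^2,\qquad E'=\sum_{x\in A,\,y\in B}H_{xy}\nu_y^2.$$
By Cauchy–Schwarz, $EE'\ge c^2$.

Pair the eigenvalue equation with $\mu$. Since $\sum_{x,x'\in A}H_{xx'}\mu_x^2\ge H(\mu,\mu)$, we obtain
$$H(\mu,\mu)-c=\lambda\sum_{x\in A}\Delta_{xx}\mu_x^2\ge\lambda\big(H(\mu,\mu)+E\big).$$
Thus $(1-\lambda)H(\mu,\mu)\ge c+\lambda E$. Likewise $(1-\lambda)H(\nu,\nu)\ge c+\lambda E'$. Since $H$ has zero diagonal, this forces $|A|,|B|\ge2$.

Theorem C and (6) give $H(\mu,\mu)H(\nu,\nu)\le\kappa^2c^2$. Therefore
$$(1-\lambda)^2\kappa^2c^2\ge(c+\lambda E)(c+\lambda E')\ge\big(c+\lambda\sqrt{EE'}\big)^2\ge(1+\lambda)^2c^2.$$
This is the required bound, and it proves the inequality in part 2.

If $q\le q_n$, the bound says $\lambda_2\le0$. The matrix $\Delta^{-1}H$ is similar to $\Delta^{-1/2}H\Delta^{-1/2}$, which is congruent to $H$. This proves part 1.

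**Sharpness.** Let $q\ge q_n$, and take a balanced partition with sizes $a,b$. For any $s>0$, its two-block matrix can be rescaled to have entries $s$ within $A$, $2/s$ within $B$, and $1$ across. Since $2^q(a-1)(b-1)=\kappa^2ab$, we can choose $s$ so that
$$(a-1)s^q=\kappa b,\qquad(b-1)(2/s)^q=\kappa a.$$
Then $\mathbf 1_A-\mathbf 1_B$ is an eigenvector of $\Delta^{-1}H$ with eigenvalue $(\kappa-1)/(\kappa+1)$. This completes part 2. It also shows that balanced two-block matrices give a singular $H$ at $q=q_n$, and a second positive eigenvalue for $q>q_n$.

**Singular matrices.** Let $q\le q_n$, and suppose $Hf=0$ with $f\ne0$. Since $H$ has positive row sums, $f$ takes both signs. Write $f=\mu-\nu$ as before, with supports $A,B$ of sizes $a,b$. Then $H(\mu,\mu)=H(\mu,\nu)=H(\nu,\nu)>0$, so $a,b\ge2$.

By Theorem C and Lemma 2, the restriction of $H$ to $A\sqcup B$ has a centred rescaling. Ptolemy's inequalities give (7) with exponent $q$, and $q\le q_n\le q(a,b)$. If $q<q(a,b)$, they are all strict with exponent $q(a,b)$, contradicting Proposition 3. So $q=q_n=q(a,b)$, and by (6), $A\sqcup B$ is a balanced partition of $[n]$.

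If $n\ge8$, then $q_n<1$. By Proposition 3 the $A\times B$ block has rank one, so we can rescale to get $\rho_{xy}=1$ on $A\times B$. Equality in (7) then reads $\rho_{xx'}\rho_{yy'}=2$ for all $x\ne x'$ and $y\ne y'$. So the off-diagonal entries of $\rho$ equal a constant $s$ within $A$ and $2/s$ within $B$. This is a rescaled two-block matrix, which proves part 3. ∎

The first step of the proof also shows that every positive power of a Ptolemy matrix of size $2$ or $3$ has exactly one positive eigenvalue, because $\lambda_2>0$ required $|A|,|B|\ge2$.

## 5. Matroids of any rank

Let $M$ be a matroid of rank $r\ge2$ on $[n]$. Consider nonnegative functions $\varphi$ on $r$-subsets that are positive exactly on the bases of $M$ and satisfy
$$\varphi(Sij)\varphi(Skl)\le\varphi(Sik)\varphi(Sjl)+\varphi(Sil)\varphi(Sjk)\tag{15}$$
for all $(r-2)$-sets $S$ and distinct $i,j,k,l\notin S$. Here $Sij=S\cup\{i,j\}$. The powers $\varphi^q$ are the weak $\mathbb T_q$-representations of $M$. The invariant $q(M)$ of [BHKL2] is the supremum of the $q$ for which all the polynomials
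$$f_{\varphi,q}=\sum_I\varphi(I)^q\prod_{i\in I}x_i$$
are Lorentzian. By [BH, Theorem 2.25], such a polynomial is Lorentzian exactly when each zero-diagonal matrix $H^S=(\varphi(Sij)^q)_{i,j\notin S}$ has at most one positive eigenvalue.

**Corollary D.** *If $m\ge4$ and $M$ has no $U_{2,m+1}$ minor, then $q(M)\ge q_m$. This bound is attained in every rank:*
$$q(U_{r,n})=q_{n-r+2}\qquad(2\le r\le n-2).$$

*Proof.* Let $q\le q_m$. If $S$ is dependent, then $H^S=0$. Otherwise $M/S$ has rank two and at most $m$ parallel classes, and its loops give zero rows of $H^S$.

If $i,j$ are parallel in $M/S$, then $\varphi(Sij)=0$, and (15) forces $\varphi(Sik)\varphi(Sjl)=\varphi(Sil)\varphi(Sjk)$. So rows $i$ and $j$ are proportional. Hence $H^S$ is congruent to the direct sum of a zero matrix and its principal submatrix on representatives of the parallel classes. That submatrix is the entrywise $q$-th power of a Ptolemy matrix of size at most $m$. Since $q_n$ decreases with $n$, it has one positive eigenvalue by Theorem B and the remark after its proof. This proves $q(M)\ge q_m$.

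For $U_{r,n}$ the lower bound applies with $m=n-r+2$. For the upper bound, choose $A\subset[n]$ of size $\lfloor m/2\rfloor$ and put
$$\varphi(I)=2^{\binom{|I\cap A|}2}.$$
Let $\chi$ be the indicator function of $A$. If $|S\cap A|=k$, then
$$\varphi(Sij)=2^{\binom k2}\,2^{k\chi_i}\,2^{k\chi_j}\,2^{\chi_i\chi_j}.$$
This is a rescaled two-block matrix, so (15) holds. When $S$ is disjoint from $A$, it is balanced and of size $m$. For $q>q_m$ the corresponding $H^S$ has two positive eigenvalues. ∎
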